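\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Stable manifolds asymptotic to a formal plane curve]{A short construction of the stable manifolds asymptotic to a formal plane curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\G$ be a formal periodic curve of a germ $F\in\Diff(\C^2,0)$, along which the dynamics is attracting, or rationally neutral and non-periodic. L\'opez-Hernanz, Raissy, Rib\'on and Sanz-S\'anchez proved that the orbits asymptotic to $\G$ eventually lie in finitely many stable manifolds made of such orbits. We give a short proof of their theorem. It rests on one estimate for the distance to the jets of $\G$ and on the theorems of Rouch\'e and Montel. It needs no two-dimensional normal form and no fixed point theorem, and it treats the attracting and the neutral cases together.
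\end{abstract}

\maketitle

\section{Introduction}

Let $F\in\Diff(\C^2,0)$ be a germ of biholomorphism, defined and injective on an open neighborhood $V$ of the origin. By a \emph{stable manifold} of $F$ in $V$ we mean a locally closed complex submanifold $S\subset V$, with $F(S)\subset S$, on which the iterates of $F$ converge pointwise to $0$.

In one variable, open sets of this kind exist at an attracting fixed point and, by the Leau--Fatou theorem, at a rationally neutral fixed point of a non-periodic germ. Following work of Ueda \cite{Ued}, \'Ecalle \cite{Eca}, Hakim \cite{Hak} and L\'opez-Hernanz and Sanz \cite{LS}, it was shown in \cite{LRRS} that the same hypotheses suffice in two variables, even when they are only imposed along a formal curve. The purpose of this note is to give a short proof of that theorem.

We use the terminology of \cite{LRRS}. An irreducible formal curve $\G_0$ is \emph{$m$-periodic} if $m\ge1$ is the least integer such that $F^m$ preserves it. The \emph{associated invariant curve} $\G$ has the $m$ branches $F^j(\G_0)$. If $\alpha$ is an irreducible parametrization of $\G_0$, the \emph{restriction} $F^m|_{\G_0}$ is the formal diffeomorphism in one variable defined by $F^m\circ\alpha=\alpha\circ F^m|_{\G_0}$. Denote its multiplier by $\lambda$. The restriction is \emph{attracting} if $|\lambda|<1$ and \emph{rationally neutral} if $\lambda$ is a root of unity. A sequence in $\C^2\setminus\{0\}$ tending to $0$ is \emph{asymptotic} to $\G$ if, after any finite sequence of point blow-ups, it accumulates only at points where the strict transform of $\G$ meets the exceptional divisor.

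\begin{Theorem}[{\cite[Theorem 1]{LRRS}}]\label{th:main}
Let $\G_0$ be a formal $m$-periodic curve of $F\in\Diff(\C^2,0)$, with associated invariant curve $\G$. Suppose that $F^m|_{\G_0}$ is attracting, or that it is rationally neutral and not periodic. Then every sufficiently small open neighborhood $V$ of $0$ contains pairwise disjoint stable manifolds $S_1,\dots,S_r$ of $F$, with $r\ge1$, each of pure positive dimension and with finitely many connected components, such that:
\begin{enumerate}[(i)]
\item the orbit of each point of $S_1\cup\dots\cup S_r$ is asymptotic to $\G$;
\item each orbit of $F$ asymptotic to $\G$ eventually lies in $S_1\cup\dots\cup S_r$.
\end{enumerate}
\end{Theorem}

The construction also yields the finer description of these manifolds given in \cite[Section 2]{LRRS}.

\begin{Theorem}\label{th:fine}
The manifolds of Theorem~\ref{th:main} can be chosen as follows.
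\begin{enumerate}[(i)]
\item If $|\lambda|<1$, then $\G$ is convergent, $r=1$ and $S_1\cup\{0\}$ is a representative of $\G$.
\item If $\lambda$ is a root of unity of order $d$, then each $S_i$ has $md$ components, which are simply connected and are mapped cyclically into one another by $F$. Moreover, every sequence in $S_i$ that tends to $0$ is asymptotic to $\G$.
\end{enumerate}
\end{Theorem}

Here is the idea of the proof. In Section~\ref{sec:blowups} we pass to an iterate $G$ of $F$ and to coordinates in which $\G_0$ is a graph $y=\g(x)$, and we measure the distance to $\G_0$ by the functions $z_N=(y-\text{a jet of }\g)/x^N$. In Section~\ref{sec:reduction} we see that $G$ acts on $z_N$ essentially by multiplication by a polynomial in $x$. In the neutral case we work over petals so thin that the modulus of this polynomial can be read on a half-line. Over each petal, either all the $z_N$ with $N$ large are expanded or all of them are contracted. The stable manifold is the set of points that never leave a tube $|z_{N_0}|<1$ over the petal. It is a graph in the first case (Section~\ref{sec:saddle}) and the whole tube in the second (Section~\ref{sec:node}). We return from $G$ to $F$ in Section~\ref{sec:conclusion}. Apart from elementary complex analysis, the proof of Theorem~\ref{th:main} uses only the resolution of formal plane curves.

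We close this introduction by comparing the argument with earlier work.

-- The general plan is that of \cite{LRRS}: resolve the curve, use its jets as approximate invariant curves, and classify the attracting directions as saddles or nodes. There, $F$ is first put in a reduced form, and the shape of the petals depends on the coefficients of that form. The parabolic curves are fixed points of a contraction defined by a series, as in \cite{Hak,LS}. Further arguments give asymptoticity and the capture of orbits, and the attracting case relies on the stable manifold and Hartman--Grobman theorems. The recent survey \cite{Lop} also follows Hakim's strategy.

-- L\'opez-Hernanz, Rib\'on, Sanz S\'anchez and Vivas \cite{LRSV} extended the theorem to any dimension, and lightened the estimates by using Schauder's theorem instead of Banach's. They work with a Ramis--Sibuya normal form, obtained from an infinitesimal generator and Turrittin's theorem. Our proof is specific to dimension two.

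-- Pulling back graphs is Hadamard's graph transform. Astorg, Boc Thaler and Peters \cite{ABP} used a variant of it to construct parabolic curves of certain skew products, and suggested that it should apply more generally. Our use of Rouch\'e's theorem is an elementary instance of the degree one crossed mappings of Hubbard and Oberste-Vorth \cite[Section 3]{HO}. Describing a piece of orbit by one initial and one final coordinate goes back to Shilnikov \cite{Shi}. The computation in Lemma~\ref{lem:petal} is the classical one of Leau and Fatou (see \cite[\S10]{Mil}).

The simplification comes from the thin petals and from the order of the steps. We prove asymptoticity \emph{before} constructing the invariant curve, and it then gives uniqueness with no contraction estimate.

\section{Periodic curves and blow-ups}\label{sec:blowups}

Put $M_0=V$ and $P_0=\{0\}$. Let $M_{l+1}$ be the blow-up of $M_l$ at the finite set $P_l$, and let $P_{l+1}$ be the set where the strict transform of $\G$ meets the exceptional divisor. Since $\G$ is invariant, $F$ lifts by induction to a biholomorphism near the divisor of $M_l$, which permutes $P_l$. We identify the complement of the divisor with $V\setminus\{0\}$, and keep the letters $F$ and $\G_0$ for lifts and strict transforms. A blow-up centered off the strict transform of $\G$ changes nothing near that transform. Hence a sequence is asymptotic to $\G$ if and only if it tends to the set $P_l$ in $M_l$ for every $l$.

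By the resolution of formal plane curves (see \cite[Chapter 1]{Kol}), there is $k\ge1$ such that in $M_k$ the branches of $\G$ are smooth and cross the divisor transversally at $m$ distinct smooth points $p_0,\dots,p_{m-1}$. These points are permuted cyclically by $F$. Choose coordinates $(x,y)$ at the point $p_0$ of $\G_0$ in which the divisor is $x=0$. Then $\G_0$ is a formal graph $y=\g(x)$.

Let $d=1$ if $|\lambda|<1$, and let $d$ be the order of $\lambda$ otherwise. Set
\[
G=F^{md},\qquad f=x\circ G,\qquad \theta(x)=f(x,\g(x)).
\]
The divisor is invariant, so $f$ is $x$ times a unit. Parametrizations lift under blow-ups, so $\theta$ is conjugate to $(F^m|_{\G_0})^d$.

If $|\lambda|<1$, we put $q=0$. Otherwise $\theta=x+ax^{q+1}+\cdots$ with $q\ge1$ and $a\ne0$, because the restriction is not periodic. A linear change of $x$ gives $a=-1/q$. For $j=2,\dots,q$ in turn, a conjugation by $x+cx^j$ removes the term in $x^{q+j}$: it changes its coefficient by $\pm(q+1-j)ac$ and preserves the lower ones. Finally, subtracting a polynomial in $x$ from $y$, we may assume that $\g=O(x^{2q+2})$. Fix a small $\eps_0>0$. On the set
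\[
U=\{(x,y):0<|x|<\eps_0,\ |y|\le|x|^{2q+1}\}
\]
we have $f(x,y)=f(x,0)+O(x^{2q+2})$, and therefore
\begin{equation}\label{eq:f}
f=\lambda x+O(x^2)\ \text{ if }q=0,\qquad
f=x-\tfrac1q\,x^{q+1}+O(x^{2q+1})\ \text{ if }q\ge1 .
\end{equation}

Write $J_l\g$ for the jet of order $l$ of $\g$. For $N\ge1$, define
\begin{equation}\label{eq:z}
z_N=\frac{y-J_{N+q}\g(x)}{x^N},\qquad\text{so that}\qquad z_N=x\,z_{N+1}+O(x^{q+1}).
\end{equation}
The pair $(x,z_N)$ is a chart of $M_{k+N}$ centered at the point of $\G_0$. Thus a sequence off the divisor which tends to $p_0$ is asymptotic to $\G_0$ if and only if every $z_N$ tends to $0$ along it. By \eqref{eq:z}, \emph{it suffices that $z_N$ be bounded along it for each large $N$}. Such a sequence eventually lies in $U$.

\begin{lemma}\label{lem:iterate}
An orbit of $F$ is asymptotic to $\G$ if and only if it contains a point whose $G$-orbit is asymptotic to $\G_0$.
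\end{lemma}

\begin{proof}
An orbit asymptotic to $\G$ tends to the set $\{p_0,\dots,p_{m-1}\}$. By continuity of $F$, it eventually visits small neighborhoods of these points in cyclic order. So the $G$-orbit of one of its points tends to $p_0$. For $l\ge k$, the only point of $P_l$ above $p_0$ is that of $\G_0$, so this $G$-orbit is asymptotic to $\G_0$. Conversely, if the $G$-orbit of a point $a$ tends to $P_l$, then so do the $G$-orbits of $F(a),\dots,F^{md-1}(a)$.
\end{proof}

\section{Reduction of the diffeomorphism: saddle and node directions}\label{sec:reduction}

The series $\hat e=y-\g(x)$ generates the ideal of $\G_0$, so $\hat e\circ G=B\hat e$ for a unit $B\in\C[[x,y]]$. Let $b(x)$ be the jet of order $q$ of $B(x,\g(x))$. It is a polynomial with $b(0)\neq0$. Put
\[
b_N(x)=\lambda^{-N}b(0)\ \text{ if }q=0,\qquad b_N(x)=b(x)\bigl(1+\tfrac Nq\,x^q\bigr)\ \text{ if }q\ge1.
\]

\begin{lemma}\label{lem:key}
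For each $N$ there is $C_N>0$ such that, on $U$,
\begin{equation}\label{eq:key}
|z_N\circ G-b_N(x)z_N|\le C_N|x|^{q+1}(1+|z_N|).
\end{equation}
\end{lemma}

\begin{proof}
Let $e=x^Nz_N$. Modulo $x^{N+q+1}$ we have $e\equiv\hat e$ and, since $x$ divides $f$, also $e\circ G\equiv\hat e\circ G$. As $B-b$ belongs to the ideal $(x^{q+1},\hat e)$, we get
\[
e\circ G-b\,e\in(x^{q+1}e,\ e^2,\ x^{N+q+1}).
\]
This ideal is monomial in the holomorphic coordinates $(x,e)$, so the relation holds among convergent series. On $U$ we have $e=O(x^{q+1})$, and dividing by $f^N$ gives
\[
z_N\circ G=(x/f)^N\bigl[\bigl(b(x)+O(x^{q+1})\bigr)z_N+O(x^{q+1})\bigr].
\]
It remains to note that $(x/f)^Nb(x)=b_N(x)+O(x^{q+1})$, by \eqref{eq:f}.
\end{proof}

We now define the \emph{directions} $\xi$ and their \emph{petals} $D=D_\xi$, which depend on a small $\eps>0$. If $q=0$, the only direction is $\xi=1$, and $D=\{0<|x|<\eps\}$. If $q\ge1$, the directions are the $q$-th roots of unity, and
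\[
D_\xi=\{\xi w^{-1/q}:w\in\Omega\},\qquad
\Omega=\{w:\Real w>\eps^{-q},\ |\Imag w|<(\Real w)^{1/(2q)}\},
\]
with the principal branch of the root. Note that $\Omega$ is convex. In both cases put $D^*=\overline D\setminus\{0\}$. On $\overline\Omega$ we have $\arg w=O(|w|^{1/(2q)-1})=O(|x|^{q-1/2})$, so
\begin{equation}\label{eq:thin}
x=\xi|x|+O(|x|^{q+1/2})\quad\text{on }D_\xi^*,\text{ if }q\ge1 .
\end{equation}
From now on, $a_n=(x_n,y_n)$ denotes an orbit of $G$.

\begin{lemma}\label{lem:petal}
The following holds if $\eps$ is small.
\begin{enumerate}[(i)]
\item If $(x,y)\in U$ and $x\in D^*$, then $f(x,y)\in D$ and $|f(x,y)|<|x|$.
\item If an orbit stays in $U$ and $x_0\in D^*$, then $x_n\to0$ and $\sum|x_n|^q=\infty$.
\item If an orbit is asymptotic to $\G_0$, then there is a direction $\xi$ such that $x_n\in D_\xi$ for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
This is clear if $q=0$. Let $q\ge1$, $w=x^{-q}$ and $w'=f^{-q}$. By \eqref{eq:f}, on $U$ we have
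\[
w'=w+1+O(1/w).
\]
Suppose that $w\in\overline\Omega$, and write $s=\Real w$ and $\delta=1/(2q)$. For $s$ large we get $|w'|>|w|$, $\Real w'>s+\frac12$ and
\[
|\Imag w'|\le s^\delta+O(1/s)<(s+\tfrac12)^\delta ,
\]
because $(s+\frac12)^\delta-s^\delta\sim\frac\delta2s^{\delta-1}$. Thus $w'\in\Omega$. Since $f/x$ is close to $1$, the points $f$ and $x$ correspond to the same $\xi$. This proves (i), and also that $x_n\to0$ in (ii).

Now take any orbit in $U$ with $x_n\to0$, and let $w_n=x_n^{-q}$. Then $w_{n+1}-w_n\to1$, so $w_n/n\to1$ and $\sum|x_n|^q=\infty$. It follows that $w_{n+1}-w_n=1+O(1/n)$, whence $w_n=n+O(\log n)$. So $w_n\in\Omega$ for large $n$, and (iii) follows from (i).
\end{proof}

Since $b(0)\ne0$, the function $t\mapsto|b(\xi t)|$ is real analytic at $t=0$. Hence the limit
\[
\beta_\xi=\lim_{t\to0^+}\frac{|b(\xi t)|-1}{t^q}\in[-\infty,+\infty]
\]
exists.

\begin{definition}
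The direction $\xi$ is a \emph{node} if $\beta_\xi=-\infty$, and a \emph{saddle} otherwise. In particular, it is a saddle if $q=0$.
\end{definition}

If $q\ge1$ and $x\in D^*_\xi$, then by \eqref{eq:thin}
\[
|b_N(x)|=\bigl|b(\xi|x|)\bigr|\,\bigl(1+\tfrac Nq|x|^q\bigr)+O(|x|^{q+1/2}).
\]
Therefore, as $x\to0$ in $D^*_\xi$, the quotient $(|b_N(x)|-1)/|x|^q$ tends to $\beta_\xi+N|b(0)|/q$. If $q=0$, this quotient is the constant $|\lambda|^{-N}|b(0)|-1$. So the limit is $-\infty$ for every $N$ at a node, and it exceeds $1$ for all large $N$ at a saddle.

Consequently, we can fix $N_0\ge2q+2$ and numbers $\eps_N\in(0,1)$ such that, for $N\ge N_0$ and $x\in D^*$ with $|x|\le\eps_N$,
\begin{align}
|b_N(x)|-C_N|x|^{q+1}&\ge1+|x|^q\quad\text{at a saddle},\label{eq:saddle}\\
|b_N(x)|+C_N|x|^{q+1}&\le1-|x|^q\quad\text{at a node}.\label{eq:node}
\end{align}
The petals shrink with $\eps$, so we may still decrease $\eps$ without changing these constants. We require that $\eps\le\eps_{N_0}$ and $C_{N_0}\eps<1$. Write $z=z_{N_0}$, and consider the tubes
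\[
T_\xi=\{x\in D_\xi,\ |z|<1\},\qquad T_\xi^*=\{x\in D_\xi^*,\ |z|\le1\}=\overline{T_\xi}\setminus\{p_0\}.
\]
They are contained in $U$ if $\eps$ is small. Let
\[
\Sigma_\xi=\{a:G^n(a)\in T_\xi\text{ for all }n\ge0\},\qquad
K_\xi=\{a:G^n(a)\in T^*_\xi\text{ for all }n\ge0\}.
\]
Both sets are invariant under $G$, and $K_\xi\cup\{p_0\}$ is compact. Since $z\to0$ along any sequence asymptotic to $\G_0$, Lemma~\ref{lem:petal}(iii) gives:
\begin{equation}\label{eq:capture}
\text{every $G$-orbit asymptotic to $\G_0$ eventually lies in some }\Sigma_\xi .
\end{equation}
In the next two sections we fix $\xi$ and drop it from the notation.

\section{Saddle directions: existence of stable curves}\label{sec:saddle}

\begin{theorem}\label{th:saddle}
Let $\xi$ be a saddle. Then each $z_N$ is bounded on $K$, so that every orbit in $K$ is asymptotic to $\G_0$. Moreover, $\Sigma$ is the graph of a holomorphic function on $D$.
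\end{theorem}

\begin{proof}
\emph{Asymptoticity.} The function $z_{N_0}$ is bounded on $K$. Assume that $z_N$ is bounded on $K$ for some $N\ge N_0$. Take an orbit in $K$ with $|x_0|\le\eps_N$, and put $\eta_n=|z_N(a_n)|-C_N|x_n|$. By \eqref{eq:key} and \eqref{eq:saddle},
\[
|z_N(a_{n+1})|\ge(1+|x_n|^q)\,|z_N(a_n)|-C_N|x_n|^{q+1}.
\]
Since $|x_{n+1}|<|x_n|$, this gives $\eta_{n+1}\ge(1+|x_n|^q)\,\eta_n$. But $\eta_n$ is bounded and $\sum|x_n|^q=\infty$, so $\eta_0\le0$. Thus $|z_N|\le C_N|x|$ on $K\cap\{|x|\le\eps_N\}$, and $z_{N+1}$ is bounded on $K$ by \eqref{eq:z}. The first assertion follows by induction and Lemma~\ref{lem:petal}(ii).

\emph{Finite orbits.} In the coordinates $(x,z)$ we have $T=D\times\D$, where $\D$ is the unit disk. Write $G=(\phi,\psi)$ in these coordinates. This map is holomorphic near $D\times\overline\D$, and $\phi(D\times\overline\D)\subset D$ by Lemma~\ref{lem:petal}(i). By \eqref{eq:key}, \eqref{eq:saddle} and the inequality $C_{N_0}\eps<1$,
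\begin{equation}\label{eq:rouche}
|\psi(x,z)-b_{N_0}(x)z|\le2C_{N_0}|x|^{q+1}<|b_{N_0}(x)|-1\qquad\text{for }x\in D,\ |z|=1 .
\end{equation}
We claim that, for $n\ge0$ and $(x,c)\in D\times\D$, there is exactly one $z=u_n(x,c)\in\D$ such that the first $n$ iterates of $(x,z)$ lie in $T$ and $G^n(x,z)$ has second coordinate $c$. We also claim that $u_n$ is holomorphic.

For $n=0$ take $u_0(x,c)=c$. Given $u_n$, the condition for $n+1$ is the equation
\[
\psi(x,z)-u_n(\phi(x,z),c)=0 .
\]
By \eqref{eq:rouche} and $|u_n|<1$, on the circle $|z|=1$ the left-hand side differs from $b_{N_0}(x)z$ by less than $|b_{N_0}(x)z|$. By Rouch\'e's theorem it has exactly one zero in $\D$, and this zero is simple. By the implicit function theorem, the zero is holomorphic in $(x,c)$. The claim is proved.

\emph{Infinite orbits.} By Montel's theorem, a subsequence $u_{n_i}$ converges locally uniformly on $D\times\D$ to a holomorphic function $u$ with $|u|\le1$. We show that $\Sigma$ is the graph $z=u(x,0)$.

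Let $(x,z)\in\Sigma$, and let $c_n$ be the second coordinate of $G^n(x,z)$. Then $z=u_n(x,c_n)$ for all $n$. The orbit is asymptotic to $\G_0$, so $c_n\to0$, and hence $z=u(x,0)$.

Conversely, let $x\in D$. The point $(x,u(x,0))$ is the limit of the points $(x,u_{n_i}(x,0))$, whose first $n_i$ iterates lie in $T$. By continuity and Lemma~\ref{lem:petal}(i), its whole orbit lies in $D\times\overline\D$. By \eqref{eq:rouche}, $|\psi|>1$ when $|z|=1$, so the orbit lies in $T$.
\end{proof}

\section{Node directions: existence of open stable manifolds}\label{sec:node}

\begin{theorem}\label{th:node}
Let $\xi$ be a node. Then $\Sigma=T$, and every orbit in $K$ is asymptotic to $\G_0$.
\end{theorem}

\begin{proof}
By \eqref{eq:key} and \eqref{eq:node}, for $N\ge N_0$ and at the points of $T^*$ with $|x|\le\eps_N$,
\begin{equation}\label{eq:max}
|z_N\circ G|\le(1-|x|^q)\,|z_N|+|x|^q\cdot C_N|x|\le\max\{|z_N|,\,C_N|x|\}.
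\end{equation}
For $N=N_0$, together with Lemma~\ref{lem:petal}(i), this gives $G(T)\subset T$. Along an orbit in $K$ we have $x_n\to0$, so \eqref{eq:max} applies from some time on. Hence $z_N$ is bounded along the orbit, for each $N\ge N_0$.
\end{proof}

The following refinement is needed only for the last assertion of Theorem~\ref{th:fine}.

\begin{proposition}\label{pro:horn}
If $\xi$ is a node and $\eps$ is small, there is a contractible open set $W\subset T$, with $G(W)\subset W$, on which each $z_N$ is bounded and which eventually contains every orbit in $T$.
\end{proposition}

\begin{proof}
By the Borel--Ritt theorem \cite[Theorem 9.3]{Was}, there is a holomorphic function $\sigma$, on a sector containing $D$, whose asymptotic expansion at $0$ is $\g$. For small $\eps$, its graph over $D$ lies in $T$ and each $z_N$ is bounded on it. We may assume that $\eps_N\to0$. For $N>N_0$, choose $R_N>C_N$ larger than the supremum of $|z_N|$ on this graph, on $T\cap\{|x|\ge\eps_N\}$, and on the image of the latter set by $G$. By \eqref{eq:max} and this choice, $W_N=T\cap\{|z_N|<R_N\}$ is invariant. Let $W=\bigcap_{N>N_0}W_N$.

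Each point of $T$ has a neighborhood contained in all but finitely many $W_N$, and its orbit enters every $W_N$ by Theorem~\ref{th:node}. So $W$ is open and the orbit enters $W$. The fiber of $W$ over $x\in D$ is convex and contains $\sigma(x)$. Hence $W$ deformation retracts onto the graph of $\sigma$, which is homeomorphic to the convex set $\Omega$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

By Theorems~\ref{th:saddle} and~\ref{th:node}, each $\Sigma_\xi$ is a non-empty connected submanifold of dimension one or two, and all the $G$-orbits in $K_\xi\supset\Sigma_\xi$ are asymptotic to $\G_0$. It remains to pass from $G$ to $F$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $\eps$ so small that $F^j(T^*_\xi)\subset V$ for all $\xi$ and $0\le j\le md$.

If $q=0$, put $r=1$ and $\xi_1=1$. Suppose that $q\ge1$. By \eqref{eq:capture} and \eqref{eq:thin}, each $G$-orbit asymptotic to $\G_0$ has a direction $\xi=\lim x_n/|x_n|$, and the orbits in $K_\xi$ have direction $\xi$. The map $F^m$ commutes with $G$ and preserves $\G_0$, and $(x\circ F^m)/x$ takes the value $\lambda$ at $p_0$. So $F^m$ sends an asymptotic $G$-orbit of direction $\xi$ to one of direction $\lambda\xi$. In particular, the group generated by $\lambda$ acts on the set of directions. Let $\xi_1,\dots,\xi_r$, with $r=q/d$, be representatives of the classes of this action.

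In both cases, define
\[
S_i=\bigcup_{j=0}^{md-1}F^j(\Sigma_{\xi_i}),\qquad i=1,\dots,r .
\]
Then $S_i\subset V$ and $F(S_i)\subset S_i$. By Lemma~\ref{lem:iterate}, all the orbits in $S_i$ are asymptotic to $\G$.

Conversely, an orbit of $F$ asymptotic to $\G$ contains a point $a$ whose $G$-orbit is asymptotic to $\G_0$. If $q\ge1$, replace $a$ by a suitable $F^{ml}(a)$, so that its direction is some $\xi_i$. By \eqref{eq:capture}, the orbit enters $\Sigma_{\xi_i}$, and from then on it stays in $S_i$.

Finally, we check that the sets $F^j(K_{\xi_i})$, for $0\le j<md$ and $1\le i\le r$, are pairwise disjoint. Suppose that $F^j(a)=F^{j'}(a')$, with $a\in K_{\xi_i}$, $a'\in K_{\xi_{i'}}$ and $j\le j'$. Then $a=F^{j'-j}(a')$. The $G$-orbits of $a$ and $a'$ both tend to $p_0$, so $F^{j'-j}$ fixes $p_0$ and $j'-j=ml$ with $0\le l<d$. If $q=0$ we are done, since $d=r=1$. If $q\ge1$, comparing directions gives $\xi_i=\lambda^l\xi_{i'}$, so $i=i'$ and $l=0$.

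These disjoint sets are closed in $V\setminus\{0\}$, and they contain the connected submanifolds $F^j(\Sigma_{\xi_i})$. Therefore the $S_i$ are pairwise disjoint, and each is a locally closed submanifold of pure dimension one or two with exactly $md$ components.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fine}]
If $q=0$, then $\Sigma_1$ is a graph $y=h(x)$ over a punctured disk, and $h-J_N\g=O(x^N)$ for all $N$ by Theorem~\ref{th:saddle}. So $h$ extends holomorphically to $0$ with Taylor series $\g$. This proves (i).

If $q\ge1$, replace $\Sigma_\xi$ at each node by the set $W$ of Proposition~\ref{pro:horn}; the preceding proof is unaffected. Each $\Sigma_\xi$ is now contractible and every $z_N$ is bounded on it, which gives (ii).
\end{proof}

\begin{remark}
The criterion of \cite[Theorem 2]{LRRS} for the existence of a parabolic curve also follows. Suppose that $m=1$, $\lambda=1$, $F|_\G$ is not the identity, and $DF(0)$ has eigenvalues $1$ and $\mu$ with $|\mu|\ge1$. A blow-up divides the second eigenvalue by the one along the tangent of $\G$, which is a power of $\lambda$. Hence $b(0)=\mu$. The product $\prod_{\xi^q=1}b(\xi t)$ is a polynomial in $t^q$, so its modulus is at least $1-Ct^q$ for some $C>0$ and all small $t>0$. This is impossible if $\beta_\xi=-\infty$ for every $\xi$. Thus some direction is a saddle, and $\Sigma_\xi$ is then a parabolic curve asymptotic to $\G$.
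\end{remark}

\end{document}
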